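\documentclass{amsart}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\title[Positroids and gammoids of bounded genus]
{Positroids and gammoids of bounded genus: computing Tutte polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonin, de Mier, and Noy gave a polynomial-time algorithm for the Tutte
polynomial of a lattice path matroid. We give one for all positroids:
a recurrence that uses only the ranks of cyclic intervals evaluates the
Tutte polynomial of a positroid of rank $r$ on $n$ elements with
$O(n^3r)$ arithmetic operations. We then consider arbitrary gammoids,
presented by networks in which the ground set is the set of edges at
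one vertex; positroids have planar presentations of this kind. We show
that if the network has $N$ edges and is embedded in the orientable
surface of genus $g$, then the Tutte polynomial can be computed in time
$N^{O(g+1)}$. Under the exponential time hypothesis, this exponent is
optimal up to a logarithmic factor, even for counting bases. Also,
counting bases is $\#$P-hard for networks that become planar when the
ground set is deleted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper shows that the topology of a presentation governs the
difficulty of computing the Tutte polynomial of a transversal matroid
or, more generally, of a gammoid. For arbitrary transversal matroids
the problem is $\#$P-hard~\cite{cpv}. In contrast, Bonin, de Mier, and
Noy~\cite{bmn} solved it in polynomial time for lattice path matroids,
by reading the activities of a basis from the contacts of a lattice
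path with two bounding paths. Bonin and Gim\'enez~\cite{bg} extended
this result to multi-path matroids, and Morton and Turner~\cite{mt}
improved the bound on the running time for lattice path matroids.

Both of these classes lie in the much larger class of
positroids~\cite{post} (see~\cite{bonin}). Recently Li and
Shao~\cite{ls}, in their proof of Ehrhart positivity, found a
recurrence for the lattice points in positroid polytopes; it can be
used to compute the number of bases and the Ehrhart polynomial of a
positroid in polynomial time. To our knowledge, no such algorithm was
known for the Tutte polynomial. We give one. We then go beyond
positroids, which come from planar networks, and give a
polynomial-time algorithm for the gammoids that come from networks on
any fixed orientable surface. In positive genus even the result on the
number of bases appears to be new.

Section~\ref{sec:back} contains the definitions and the known facts
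that we use. In Section~\ref{sec:words} we express the Tutte polynomial
of any matroid as a weighted count of the boxes, from a certain family,
that meet its base polytope (Theorem~\ref{thm:words}). This expression
takes the place of the lattice path interpretation of activities.

The next three sections are devoted to counting such boxes. In
Section~\ref{sec:pos} we extend the recurrence of Li and Shao from
points to boxes and deduce that the Tutte polynomial of a positroid of
rank $r$ on $n$ elements can be evaluated with $O(n^3r)$ arithmetic
operations (Theorem~\ref{thm:pos}). Section~\ref{sec:vor} develops a
different method, based on Voronoi diagrams, that works on surfaces.
It is used in Section~\ref{sec:genus} to prove our main result: the
Tutte polynomial of the gammoid of a network with $N$ edges on the
orientable surface of genus $g$ can be computed in time $N^{O(g+1)}$
(Theorem~\ref{thm:main}).

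The last section shows that little room is left for improvement. Under
the exponential time hypothesis the exponent cannot be lowered to
$o(g/\log g)$ (Theorem~\ref{thm:eth}), and the problem is $\#$P-hard if
planarity is required only of the part of the network that lies outside
the ground set (Theorem~\ref{thm:apex}).

We write $[n]$ for $\{1,\dots,n\}$ and $[i,j]$ for $\{i,\dots,j\}$. The
indicator vector of a set $X$ is $\one_X$. For $p\in\R^n$ we put
$p(X)=\sum_{i\in X}p_i$ and $h_i(p)=p_1+\cdots+p_i$, so that
$h_0(p)=0$. Numbers in the input of an algorithm are rational, and
running times omit a factor that is polynomial in their bit length.

\section{Background}\label{sec:back}

In this section we recall what we need about Tutte polynomials,
positroids, networks, and potentials. Our references for matroids and
for polyhedra are~\cite{ox} and~\cite{schrijver}. Throughout, $M$ is a
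matroid of rank $r$ on $[n]$. To avoid trivial cases we assume that
$n\geq 3$ and $r\geq 1$.

Let $B$ be a basis of $M$. An element $i$ of $[n]$ is \emph{passive}
for $B$ if the symmetric difference $B\triangle\{i,j\}$ is a basis for
some $j>i$; otherwise $i$ is \emph{active}. These are the usual notions
for the reverse of the natural order. An element $i\notin B$ is active
if and only if its fundamental circuit is contained in $[i]$, and an
element $i\in B$ is active if and only if its fundamental cocircuit is
contained in $[i]$. If $i(B)$ and $e(B)$ are the numbers of active
elements in $B$ and in $[n]-B$, then the Tutte polynomial is
\begin{equation}\label{eq:tutte}
t(M;x,y)=\sum_{B}x^{i(B)}y^{e(B)},
\end{equation}
where the sum is over all bases~\cite{crapo}.

The \emph{base polytope} $P(M)$ is the convex hull of the vectors
$\one_B$. The maximum of $p(X)$ on $P(M)$ is the rank $r(X)$. A
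\emph{positroid} is a matroid on $[n]$ that is represented by the
columns, in order, of a real matrix of full row rank whose maximal
minors are nonnegative. A \emph{cyclic interval} is an interval of
$[n]$ or the complement of one. We use the following result; see
\cite[Section~5]{arw}.

\begin{lemma}\label{lem:arw}
If $M$ is a positroid, then $P(M)$ consists of the points $p$ such that
$p([n])=r$ and $p(J)\leq r(J)$ for all cyclic intervals $J$.
\end{lemma}

The \emph{gammoids} are the contractions of transversal matroids; this
class is closed under duality~\cite{ip}. We present gammoids by the
following variant of their familiar description by flows.

\begin{dfn}\label{def:net}
A \emph{network} is a triple $(G,o,\alpha)$, where $G$ is a loopless
graph, possibly with parallel edges, $o$ is a vertex whose incident
edges are labelled $1,\dots,n$, and $\alpha$ assigns an integer to each
other vertex. An orientation of $G$ is \emph{admissible} if every
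vertex $v\neq o$ has outdegree $\alpha(v)$. Provided that admissible
orientations exist, the \emph{matroid of the network} is the matroid on
$[n]$ whose bases are the sets of edges that leave $o$ in these
orientations.
\end{dfn}

To see that this is a matroid, and indeed a gammoid, take the
transversal matroid on $E(G)$ whose presentation has $\alpha(v)$ copies
of the set of edges at $v$, for each $v\neq o$. Matching edges to their
tails shows that the sets in Definition~\ref{def:net} are the
complements of the bases of its contraction by $E(G)-[n]$. Components
of $G$ that do not contain $o$ can be discarded, so we may assume that
$G$ is connected. A basis usually comes from many orientations, and
this is what makes the bases hard to count.

\smallskip

\noindent\textsc{Example.} Let $(A_1,\dots,A_r)$ be a presentation of a
transversal matroid of rank $r$. Take the bipartite incidence graph of
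elements and sets, and join a new vertex $o$ to each element. Let
$\alpha$ be $1$ at each element and $|A_j|-1$ at $A_j$. The matroid of
this network is the given transversal matroid. Deleting the edges from
$o$ to an independent set contracts that set, so every gammoid is the
matroid of a network.

\smallskip

\noindent\textsc{Example.} The bases of a positroid are the source sets
of the perfect orientations of a plabic graph in a disk
(see~\cite{post} and \cite[Sections~4 and~6]{arw}). Perfect
orientations are defined by prescribing the outdegrees of the internal
vertices. Identifying all boundary vertices therefore shows that every
positroid is the matroid of a planar network.

\smallskip

Fix a reference orientation of $G$ in which all edges at $o$ leave $o$.
Encode any orientation by the function $f:E(G)\to\{0,1\}$ that is $1$
where the two orientations agree. Prescribing the outdegree of $v$ is
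then the same as prescribing the net outflow of $f$ at $v$. Let
$\mathcal{F}$ be the polytope of all $f:E(G)\to[0,1]$ that have these
prescribed net outflows at the vertices other than $o$. By total
unimodularity the vertices of $\mathcal{F}$ are integral, which gives
the next lemma.

\begin{lemma}\label{lem:flow}
If $M$ is the matroid of a network, then $P(M)$ is the projection of
$\mathcal{F}$ to the coordinates $1,\dots,n$.
\end{lemma}

All surfaces in this paper are orientable. An embedding of a connected
graph is given by the cyclic order of the edges at each vertex, so its
faces are disks. If $G-o$ is drawn on a surface of genus $\gamma$ with
the neighbors of $o$ on $b$ faces, then joining these faces by $b-1$
handles gives an embedding of $G$ of genus at most $\gamma+b-1$.

A \emph{potential} of a digraph with arc lengths $\ell$ is a real
function $H$ on the vertices such that $H(v)-H(u)\leq\ell(u,v)$ for
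every arc $(u,v)$. The following fact is standard.

\begin{lemma}\label{lem:pot}
Let $z_0,\dots,z_{n-1}$ be vertices, not necessarily distinct, of a
strongly connected digraph with arc lengths, and let $a_i\leq b_i$ be
real numbers. There is a potential with $a_i\leq H(z_i)\leq b_i$ for
all $i$ if and only if no directed cycle has negative length and
$a_j\leq b_i+\dist(z_i,z_j)$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
Necessity follows by summing along cycles and paths. For sufficiency,
take $H(v)=\min_i\bigl(b_i+\dist(z_i,v)\bigr)$.
\end{proof}

\section{Tutte polynomials and feasible words}\label{sec:words}

In this section we express the Tutte polynomial of an arbitrary matroid
as a sum in which the weights are local and the only global condition
is that a box meet $P(M)$. (For a different way to obtain the Tutte
polynomial from $P(M)$, by counting lattice points in Minkowski sums,
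see~\cite{cf}.) The boxes are taken in the coordinates
$h_1,\dots,h_{n-1}$. For a basis, these coordinates are the heights of
the lattice path that is associated with it in~\cite{bmn}.

\begin{dfn}\label{def:alphabet}
A \emph{weighted alphabet} consists of disjoint finite sets
$\Lambda_0,\dots,\Lambda_{n-1}$ of \emph{letters}, a nonempty closed
real interval $I(\lambda)$ with endpoints $a(\lambda)\leq b(\lambda)$
for each letter $\lambda$, and a weight $w(\lambda,\mu)$ for each
$i\in[n]$, $\lambda\in\Lambda_{i-1}$, and $\mu\in\Lambda_i$, where
$\Lambda_n=\Lambda_0$. We require that $\Lambda_0=\{\lambda_0\}$ and
$I(\lambda_0)=\{0\}$. A \emph{word} is a sequence
$\lambda_0\lambda_1\dots\lambda_{n-1}$ with $\lambda_i\in\Lambda_i$;
its weight is $\prod_{i=1}^n w(\lambda_{i-1},\lambda_i)$, where
$\lambda_n=\lambda_0$. The word is \emph{feasible for $M$} if some
$p\in P(M)$ has $h_i(p)\in I(\lambda_i)$ for $0\leq i<n$.
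\end{dfn}

We denote the total number of letters by $L$ and the total weight of
the feasible words by $W(M)$.

For $i\in[n]$, let $\varepsilon_i=3^{i-n}$. Thus $\varepsilon_n=1$ and
\begin{equation}\label{eq:eps}
2(\varepsilon_1+\cdots+\varepsilon_{i-1})<\varepsilon_i.
\end{equation}
The next lemma shows that a single perturbation of a basis can detect
any set of passive elements.

\begin{lemma}\label{lem:passive}
Let $X$ be an $r$-subset of $[n]$ and let $K\subseteq[n-1]$. Put
$\eta_i=-1$ for $i\in X$ and $\eta_i=1$ for $i\notin X$. The following
statements are equivalent.
\begin{itemize}
\item[(i)] $X$ is a basis and every element of $K$ is passive for $X$.
\item[(ii)] There is a point $p\in P(M)$ such that $q=p-\one_X$
satisfies $|h_i(q)|\leq\varepsilon_i$ for all $i\in[n-1]$ and
$h_i(q)=\eta_i\varepsilon_i$ for all $i\in K$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (ii). We have $q_j=h_j(q)-h_{j-1}(q)$ and $h_0(q)=h_n(q)=0$, so
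inequality~(\ref{eq:eps}) gives $\sum_j|q_j|<1$. Hence
$r(X)\geq p(X)>r-1$, so $X$ is a basis. For $i\in K$ we have
$$\eta_iq_i\geq\varepsilon_i-|h_{i-1}(q)|
>2\sum_{j<i}|h_j(q)|-|h_{i-1}(q)|\geq\sum_{j<i}|q_j|.$$
Therefore $\eta_i\,q(C)>0$ whenever $i\in C\subseteq[i]$. Suppose that
$i$ is active. If $i\notin X$, then its fundamental circuit $C$
satisfies $p(C)>|C|-1$. If $i\in X$, then its fundamental cocircuit $C$
satisfies $p(C)<1$. Both are impossible, since no basis contains a
circuit and every basis meets every cocircuit. This proves (i).

Assume (i). For $i\in K$ choose a basis $X_i=X\triangle\{i,j\}$ with
$j>i$, and let $v_i=\one_{X_i}-\one_X$. Then $h_k(v_i)=0$ for $k<i$,
while $h_i(v_i)=\eta_i$ and $|h_k(v_i)|\leq1$ for all $k$. For
$i\notin K$ let $v_i=0$. We take $q=\sum_{i<n}c_iv_i$, and we choose
the numbers $c_i\geq0$ in increasing order of $i$, maintaining the
inequality $\sum_{j<i}c_j\leq\varepsilon_i$. This inequality implies
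that the terms with $j<i$ contribute at most $\varepsilon_i$, in
absolute value, to $h_i(q)$; the terms with $j>i$ contribute nothing.
If $i\notin K$, let $c_i=0$. If $i\in K$, then some $c_i$ with
$0\leq c_i\leq2\varepsilon_i$ gives $h_i(q)=\eta_i\varepsilon_i$. In
both cases $\sum_{j\leq i}c_j\leq3\varepsilon_i=\varepsilon_{i+1}$. At
the end we have $\sum_{j<n}c_j\leq1$, so $\one_X+q$ is a convex
combination of indicator vectors of bases. This proves (ii).
\end{proof}

The \emph{Tutte alphabet} is defined as follows. For $i\in[n-1]$, a
letter in $\Lambda_i$ is specified by an integer \emph{height} $h$ with
$0\leq h\leq r$ and a \emph{mark}, which is $0$, $+$, or $-$. Its
interval is, respectively,
$$\{\xi\in\R:|\xi-h|\leq\varepsilon_i\},\qquad
\{h+\varepsilon_i\},\qquad\text{or}\qquad\{h-\varepsilon_i\}.$$
For the purpose of defining weights, $\lambda_0$ has mark $0$, and it
has height $0$ at the start of a word and height $r$ at the end. Let
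$\Delta$ be the height of $\mu$ minus that of $\lambda$, and put
$$w(\lambda,\mu)=\left\{\begin{array}{ll}
x,&\mbox{if $\Delta=1$ and $\mu$ has mark $0$;}\\
1-x,&\mbox{if $\Delta=1$ and $\mu$ has mark $-$;}\\
y,&\mbox{if $\Delta=0$ and $\mu$ has mark $0$;}\\
1-y,&\mbox{if $\Delta=0$ and $\mu$ has mark $+$;}\\
0,&\mbox{otherwise.}
\end{array}\right.$$
This alphabet has $O(nr)$ letters.

\begin{thm}\label{thm:words}
For the Tutte alphabet, $W(M)=t(M;x,y)$.
\end{thm}

\begin{proof}
A word that uses only the first four cases in the definition of $w$
amounts to a pair $(X,K)$ as in Lemma~\ref{lem:passive}: here $X$ is
the set of steps at which the height increases and $K$ is the set of
positions with nonzero marks. The word is feasible if and only if
statement~(ii) of the lemma holds. Thus $X$ ranges over the bases, and
$K$ ranges over the sets of passive elements for $X$ (the element $n$
is never passive). When we sum over $K$, each passive element gives the
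factor $x+(1-x)=1$ or $y+(1-y)=1$. What remains is $x^{i(X)}y^{e(X)}$,
as in equation~(\ref{eq:tutte}).
\end{proof}

Two other invariants have the form $W(M)$. First, by~\cite{crapo},
every subset $A$ of $[n]$ is obtained from a unique basis $B$ by
removing and adding active elements, and $r-r(A)=|B-A|$. Hence, if at
step $i$ we replace the four weights above by $q+v_i$, $-q$, $1+v_i$,
and $-v_i$, where $q,v_1,\dots,v_n$ are now numbers, we get the
multivariate Tutte polynomial
\begin{equation}\label{eq:multi}
\sum_{A\subseteq[n]}q^{r-r(A)}\prod_{i\in A}v_i.
\end{equation}
Second, if the intervals of the letters in $\Lambda_i$, for $i\geq1$,
are the points $h/k$ with $h=0,1,\dots,kr$ and all weights are $1$,
then $W(M)$ is the number of lattice points in $kP(M)$.

\section{Computing the Tutte polynomial of positroids}\label{sec:pos}

In this section $M$ is a positroid. We give a recurrence for $W(M)$
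that is valid for any weighted alphabet. The cancellation on which it
rests, Lemma~\ref{lem:cancel}, is due to Li and Shao
\cite[Section~3]{ls} in the case of lattice points; we follow their
argument and check that it applies to boxes.

For $0\leq i,j<n$, let $d(i,j)$ be the maximum of $h_j(p)-h_i(p)$ on
$P(M)$. Thus $d(i,i)=0$ and, for $i<j$,
$$d(i,j)=r([i+1,j]),\qquad d(j,i)=r\bigl([n]-[i+1,j]\bigr)-r.$$
By its definition, $d$ satisfies the triangle inequality. Let
$\lambda\in\Lambda_i$ and $\mu\in\Lambda_j$ with $i<j$. We say that
these letters are in \emph{forward conflict} if
$a(\mu)>b(\lambda)+d(i,j)$ and in \emph{backward conflict} if
$a(\lambda)>b(\mu)+d(j,i)$. By Lemma~\ref{lem:arw}, and by
Lemma~\ref{lem:pot} applied to the complete digraph with lengths $d$, a
word is feasible for $M$ if and only if no two of its letters are in
conflict.

For $i<j<k<l$, apply submodularity to the set $[i+1,k]$ or its
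complement and the set $[j+1,l]$ or its complement. This gives
\begin{align}
d(i,k)+d(j,l)&\geq d(i,l)+d(j,k),\label{eq:ff}\\
d(k,i)+d(l,j)&\geq d(l,i)+d(k,j),\label{eq:bb}\\
d(i,k)+d(l,j)&\geq d(i,j)+d(l,k),\label{eq:fb}\\
d(k,i)+d(j,l)&\geq d(j,i)+d(k,l).\label{eq:bf}
\end{align}

A \emph{segment} is a sequence $\lambda_s\lambda_{s+1}\dots\lambda_t$
with $0\leq s<t<n$ and $\lambda_i\in\Lambda_i$. Its weight is the
product of the weights of its consecutive pairs. It is \emph{good} if
no two of its letters are in conflict.

\begin{lemma}\label{lem:cancel}
Let $\lambda_s\dots\lambda_t$ be a segment such that $t-s\geq2$ and the
letters $\lambda_s$ and $\lambda_t$ are not in conflict. Then
$\sum(-1)^m=0$, where the sum is over the chains
$s=v_0<v_1<\cdots<v_m=t$ for which all segments
$\lambda_{v_{j-1}}\dots\lambda_{v_j}$ are good.
\end{lemma}

\begin{proof}
Call a pair $(i,k)$ with $s\leq i<k\leq t$ a conflict if $\lambda_i$
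and $\lambda_k$ are in conflict, and call it minimal if no other
conflict has both entries in $[i,k]$. A chain occurs in the sum if and
only if it has a term strictly between $i$ and $k$ for each minimal
conflict $(i,k)$. If some $v$ with $s<v<t$ lies strictly inside no
minimal conflict, then inserting or removing $v$ is a sign-reversing
involution on these chains, and we are done.

Suppose that there is no such $v$. List the minimal conflicts as
$(i_1,k_1),\dots,(i_c,k_c)$ so that both entries strictly increase.
Then $i_1=s$, $k_c=t$, and $i_j<i_{j+1}<k_j<k_{j+1}$ for $j<c$. If one
of $(i_j,k_j)$ and $(i_{j+1},k_{j+1})$ were a forward conflict and the
other a backward conflict, then adding the two inequalities and
using~(\ref{eq:fb}) or~(\ref{eq:bf}) would show that $(i_j,i_{j+1})$ or
$(k_j,k_{j+1})$ is a conflict, contrary to minimality. So all minimal
conflicts have the same direction.

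We claim that each $(s,k_j)$ is a conflict in that direction. This
holds for $j=1$. If it holds for $j$, add the inequalities for
$(s,k_j)$ and $(i_{j+1},k_{j+1})$. By~(\ref{eq:ff}) or~(\ref{eq:bb}),
one of $(s,k_{j+1})$ and $(i_{j+1},k_j)$ is a conflict in the same
direction, and minimality excludes the second. For $j=c$ the claim
contradicts the hypothesis on $\lambda_s$ and $\lambda_t$.
\end{proof}

Let $F$ be the following unitriangular matrix, indexed by the letters.
For $\lambda\in\Lambda_s$ and $\mu\in\Lambda_t$ with $s<t$, the entry
$F(\lambda,\mu)$ is the total weight of the good segments from
$\lambda$ to $\mu$; the diagonal entries are $1$ and all other entries
are $0$. Then
\begin{equation}\label{eq:WF}
W(M)=\sum_{\mu\in\Lambda_{n-1}}F(\lambda_0,\mu)\,w(\mu,\lambda_0).
\end{equation}
The next theorem determines $F$ and its inverse $\overline F$ together,
by induction on $t-s$.

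\begin{thm}\label{thm:rec}
Let $\lambda\in\Lambda_s$ and $\mu\in\Lambda_t$ with $s<t$.
\begin{itemize}
\item[(a)] If $t=s+1$, then $F(\lambda,\mu)=-\overline F(\lambda,\mu)$.
This number is $0$ if $\lambda$ and $\mu$ are in conflict, and is
$w(\lambda,\mu)$ otherwise.
\item[(b)] If $t\geq s+2$, then
$$F(\lambda,\mu)+\overline F(\lambda,\mu)=
-\sum_{s<v<t}\ \sum_{\nu\in\Lambda_v}
\overline F(\lambda,\nu)\,F(\nu,\mu).$$
Moreover, $F(\lambda,\mu)=0$ if $\lambda$ and $\mu$ are in conflict,
and $\overline F(\lambda,\mu)=0$ otherwise.
\end{itemize}
\end{thm}

\begin{proof}
All assertions but the last follow from the definition of $F$ and the
equation $\overline FF=\mathrm{Id}$. For the last, use
$\overline F=\sum_{m\geq0}(-1)^m(F-\mathrm{Id})^m$. This shows that
$\overline F(\lambda,\mu)$ is the sum, over all segments from $\lambda$
to $\mu$, of the weight of the segment times the alternating sum in
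Lemma~\ref{lem:cancel}.
\end{proof}

\begin{thm}\label{thm:pos}
Given the ranks of the cyclic intervals of a positroid $M$ of rank $r$
on $[n]$, one can evaluate $t(M;x,y)$ at any point with $O(n^3r)$
arithmetic operations. The whole Tutte polynomial can be computed in
polynomial time.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:rec} to the Tutte alphabet. Weights and
conflicts are unchanged when a constant is added to all heights, and
heights do not decrease along a segment of nonzero weight. Thus, once
$s$, $t$, and the two marks are fixed, $F(\lambda,\mu)$ and
$\overline F(\lambda,\mu)$ depend only on the difference $\Delta$ of
the heights, and they vanish unless $0\leq\Delta\leq r$. Record them as
the coefficients of $z^\Delta$ in two polynomials. There are $O(n^2)$
such polynomials, and we store each along with its values at $2r+1$
fixed integers.

For fixed $s$, $t$, and marks, the right-hand sides in part~(b) are
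coefficients of a sum of $O(n)$ products of two earlier polynomials.
The values of this sum take $O(nr)$ operations. Interpolating it,
dividing its coefficients between $F$ and $\overline F$, and evaluating
the two new polynomials take $O(r^2)$ operations. The total is
$O(n^3r)$, and equation~(\ref{eq:WF}) and Theorem~\ref{thm:words} give
$t(M;x,y)$.

Each entry of $F$ or $\overline F$ is a signed sum of at most $(2L)^n$
products of at most $n$ weights, so all numbers that occur have
polynomial bit length. The Tutte polynomial is obtained by
interpolation from its values at the integer points with
$0\leq x\leq r$ and $0\leq y\leq n-r$.
\end{proof}

The ranks of the cyclic intervals are easily found from a matrix, a
Grassmann necklace, a plabic graph, or an independence oracle. With an
oracle it is essential that the order of the ground set be given.
Indeed, $U_{r,2r}$ and the matroids obtained from it by removing one
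basis are all lattice path matroids up to relabelling, and
$\binom{2r}{r}$ queries are needed to tell the first from the others.

\section{Voronoi diagrams on surfaces}\label{sec:vor}

Lemma~\ref{lem:arw} has no counterpart in positive genus, so we need
another way to count words. In this section we encode a word by an
additively weighted Voronoi diagram and we count the diagrams. Such
diagrams are an established tool in algorithms for planar graphs; see
Marx and Pilipczuk~\cite{mp}, who use them for dynamic programming,
and~\cite{gkmsw}. The main point here is that local conditions alone
force a collection of triangles to be a Voronoi diagram.

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with
one boundary component. Let $\mathcal T$ be a simplicial triangulation
of $\Sigma$ with $\tau$ triangles and with positively oriented boundary
cycle $s_0s_1\dots s_{n-1}$; put $s_n=s_0$. We call $s_{n-1}s_0$ the
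\emph{root edge}. For each $i$, fix a neighbor $z_i$ of $s_i$. Let $D$
be a digraph with arc lengths on the vertices of $\mathcal T$ such that
\begin{itemize}
\item[(D1)] each arc runs along an edge of $\mathcal T$, and no
directed cycle has negative length, and
\item[(D2)] no arc enters any $s_i$, and every vertex can be reached
from some $s_i$.
\end{itemize}
Fix a weighted alphabet. For $\lambda\in\Lambda_i$ and a vertex $v$,
put
$$\varphi_\lambda(v)=b(\lambda)+\dist(s_i,v)\in\R\cup\{\infty\}.$$
A word is \emph{$D$-feasible} if
$\varphi_{\lambda_i}(z_j)\geq a(\lambda_j)$ for all $i$ and $j$. Our
goal is to find the total weight of these words.

A letter $\lambda\in\Lambda_i$ \emph{beats} $\mu\in\Lambda_j$ at $v$ if
$i\neq j$, the value $\varphi_\lambda(v)$ is finite, and
$(\varphi_\lambda(v),i)$ is lexicographically smaller than
$(\varphi_\mu(v),j)$. Given a word, the \emph{owner} of $v$ is the
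letter of the word that beats all its other letters at $v$. By (D2),
each vertex has an owner and the owner of $s_i$ is $\lambda_i$.

For each $i$, fix a tree $A_i$ of shortest paths from $s_i$ to all the
vertices that can be reached from $s_i$. The only boundary vertex in
$A_i$ is $s_i$.

\begin{lemma}\label{lem:parent}
Let $\lambda\in\Lambda_i$ and let $u$ be the parent of $v$ in $A_i$.
Any letter that beats $\lambda$ at $u$ also beats $\lambda$ at $v$. In
particular, if $\lambda$ owns $v$ for some word, then it owns $u$ for
that word.
\end{lemma}

\begin{proof}
If $\ell$ is the length of the arc of $A_i$ from $u$ to $v$, then
$\varphi_\lambda(v)=\varphi_\lambda(u)+\ell$, while
$\varphi_\mu(v)\leq\varphi_\mu(u)+\ell$ for every letter $\mu$.
\end{proof}

\begin{dfn}\label{def:tile}
A \emph{tile} is a triangle of $\mathcal T$ with a letter at each
vertex such that the following conditions hold whenever two of its
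vertices $u$ and $v$ carry the letters $\lambda$ and $\mu$:
\begin{itemize}
\item[(T1)] $\varphi_\lambda(u)$ is finite,
\item[(T2)] either $\lambda=\mu$ or $\lambda$ beats $\mu$ at $u$, and
\item[(T3)] if $u=s_i$ and $v=z_i$, then
$\varphi_\mu(z_i)\geq a(\lambda)$.
\end{itemize}
\end{dfn}

By (T1), a letter at $s_i$ belongs to $\Lambda_i$. A tile has three
\emph{sides} $(u,\lambda;v,\mu)$, one for each edge $uv$ of its
positively oriented boundary. The \emph{reverse} of this side is
$(v,\mu;u,\lambda)$. The weight of a tile is the product of the numbers
$w(\lambda,\mu)$ over its sides of the form $(s_{i-1},\lambda;s_i,\mu)$.
A side $(u,\lambda;v,\mu)$ is a \emph{tree side} if
$\lambda=\mu\in\Lambda_i$ and $uv$ is an edge of $A_i$, in either
direction. Tree sides, and sides over boundary edges other than the
root edge, are \emph{closed}. All other sides are \emph{open}.

\begin{dfn}\label{def:patch}
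A \emph{patch} is a finite collection of copies of tiles in which some
disjoint pairs of mutually reverse open sides are glued, subject to two
conditions. The multigraph whose vertices are the copies and whose
edges are the glued pairs is connected, and the \emph{free} sides, that
is, the open sides that are not glued, are listed in an order
$\sigma_1,\dots,\sigma_k$ with $k\geq1$. The \emph{type} of the patch
is $(\sigma_1,\dots,\sigma_k;c)$, where $c$ is the cycle rank of the
multigraph. A patch is \emph{complete} if $k=1$ and $\sigma_1$ lies
over the root edge.
\end{dfn}

Patches are considered up to isomorphism, and the weight of a patch is
the product of the weights of its tiles. The definition allows many
tiles over the same triangle. This makes patches easy to count, and the
next theorem shows that it does no harm.

\begin{thm}\label{thm:bij}
There is a weight-preserving bijection between the $D$-feasible words
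and the complete patches. Every complete patch has exactly one tile
over each triangle of $\mathcal T$ and has cycle rank $2g$.
\end{thm}

\begin{proof}
Given a $D$-feasible word, label each vertex with its owner. Each
triangle becomes a tile, and the product of the weights of these tiles
is the weight of the word. By Lemma~\ref{lem:parent}, the vertices
owned by $\lambda_i$ form a subtree of $A_i$ that contains $s_i$. The
union $Y$ of these subtrees is a spanning forest with one boundary
vertex in each component, and the tree sides are the sides over the
edges of $Y$. Glue the two sides over each interior edge that is not in
$Y$.

To see that the result is connected, consider the edges that lie in
exactly one triangle of a given component. They form a subgraph of
$Y\cup\partial\Sigma$ in which all degrees are even. The only cycle in
$Y\cup\partial\Sigma$ is $\partial\Sigma$, so this subgraph has no
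interior edge, and hence the component contains every triangle. Thus we
have a complete patch. If $\mathcal T$ has $V$ vertices and $E$ edges,
then there are $E-n-(V-n)$ glued pairs, so the cycle rank is
$E-V-\tau+1=1-\chi(\Sigma)=2g$. The word can be read from the labels of
$s_0,\dots,s_{n-1}$.

It remains to show that every complete patch arises in this way. We
first show that each side over an interior edge occurs in the patch as
often as its reverse. For open sides this follows from the gluing.
Regard each occurrence of a side $(u,\lambda;v,\mu)$ as an arc from the
node $(u,\lambda)$ to the node $(v,\mu)$. Each tile gives a directed
$3$-cycle, so indegree equals outdegree at each node. This remains true
when the glued pairs are removed, which leaves only tree sides and
sides over boundary edges. Let $\lambda\in\Lambda_i$, let $u$ be the
parent of $v$ in $A_i$, and consider the set of nodes $(v',\lambda)$
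such that $v'$ is $v$ or a descendant of $v$ in $A_i$. No such $v'$ is
on the boundary. Hence the only remaining arcs that enter this set are
copies of $(u,\lambda;v,\lambda)$, and the only ones that leave it are
copies of $(v,\lambda;u,\lambda)$. These two sides therefore occur
equally often, as claimed.

It follows that two triangles with a common edge carry the same number
of tiles. A side over the root edge cannot be glued, so the triangle at
the root edge carries exactly one tile. Hence every triangle carries
exactly one tile, and adjacent tiles agree on their common edge. Since
the triangles at a vertex are connected through edges at that vertex,
each vertex has a well-defined label. Let $\lambda_i$ be the label of
$s_i$. We show that the labels are the owners for the word
$\lambda_0\dots\lambda_{n-1}$.

Let $v$ have the label $\lambda\in\Lambda_i$. By (T1), $v$ is in $A_i$.
Suppose that $v$ has a parent $u$ in $A_i$ whose label is
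$\mu\neq\lambda$. By (T2), $\mu$ beats $\lambda$ at $u$ and $\lambda$
beats $\mu$ at $v$, contrary to Lemma~\ref{lem:parent}. So the label is
constant along the path in $A_i$ from $s_i$ to $v$, and
$\lambda=\lambda_i$. Thus all labels are letters of the word.

Now let $\lambda_j$ be the owner of $v$. It owns every vertex of the
path in $A_j$ from $s_j$ to $v$. If some vertex of this path had a
label other than $\lambda_j$, then by (T2) the label of the first such
vertex would beat $\lambda_j$ there, which is impossible. So $v$ has
the label $\lambda_j$. Finally, since the owner of $z_i$ minimizes
$\varphi_{\lambda_j}(z_i)$ over $j$, condition (T3) says that the word
is $D$-feasible. The gluing is determined by the tiles, since no side
occurs twice.
\end{proof}

We count patches by removing a tile, in the manner of the recurrences
for rooted maps of given genus~\cite{wl}.

\begin{thm}\label{thm:vor}
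The total weight of the $D$-feasible words can be computed in time
$(\tau L)^{O(g+1)}$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:bij}, we need the total weight of the patches of
the types $(\sigma;2g)$ with $\sigma$ over the root edge; call these
the initial types.

From a patch of type $(\sigma_1,\dots,\sigma_k;c)$, remove the tile
that carries the first free side. The sides that were glued to this
tile, of which there are at most two, become free. What is left has at
most two components. Each is a patch if we list its new free sides
first, in their order around the removed tile, and then its old free
sides. There are four cases.
\begin{itemize}
\item[(a)] No side becomes free. Then nothing is left and $c=0$.
\item[(b)] One side becomes free. There is one component; it has at
most $k$ free sides and cycle rank $c$.
\item[(c)] Two sides become free and there is one component. It has
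$k+1$ free sides and cycle rank $c-1$.
\item[(d)] Two sides become free and there are two components. Each has
at most $k$ free sides, and their cycle ranks add up to $c$.
\end{itemize}
In no case does $k+c$ increase. Thus we need only the types with
$k+c\leq2g+1$, of which there are $(\tau L)^{O(g+1)}$.

A \emph{rule} for a type records the removed tile, which of its other
sides are glued, the positions in the list of those that are free, the
distribution of the remaining free sides among the components, and the
cycle ranks of the components, subject to (a)--(d). Each type has at
most $\tau L^3\,2^{O(g+1)}$ rules. A rule determines the types of the
components. Conversely, a rule and arbitrary patches of these types
determine a unique patch of the original type. So the total weight for
a type is the sum, over its rules, of the weight of the tile times the
product of the total weights for the types of the components.

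To evaluate these equations, we first discard the types that play no
role. Repeatedly mark any type that has a rule all of whose component
types are already marked; in the end, the marked types are those for
which a patch exists. Delete the unmarked types and the rules that
involve them, and then keep only the types that can be reached from an
initial type through the remaining rules. Every patch of a surviving
type is part of a complete patch, so it has at most one tile over each
triangle. It follows that no surviving type can be reached from itself,
for otherwise repeated substitution would give arbitrarily large
patches of that type. We can therefore evaluate the equations in
topological order. Each value is a sum of at most $(L^3+1)^\tau$
products of at most $n$ weights, so it has polynomial bit length.
\end{proof}

\section{Computing the Tutte polynomial of gammoids of bounded
genus}\label{sec:genus}

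In this section $M$ is the matroid of a network $(G,o,\alpha)$, where
$G$ is connected, has $N$ edges, and is embedded in the closed surface
of genus $g$. We label the edges at $o$ by $1,\dots,n$ in
counterclockwise order and we fix a weighted alphabet. As in the work
of Chambers, Erickson, and Nayyeri on maximum flows~\cite{cen}, we
describe a flow by a homology class and a potential on the faces.
Theorem~\ref{thm:vor} then deals with one class at a time. A word can
be feasible in many classes; we use the Euler characteristic to count
it once.

Use the reference orientation of Section~\ref{sec:back}. For a real
function $H$ on the faces of $G$, let $\partial H(e)$ be the value of
$H$ on the left of $e$ minus its value on the right. By Euler's
formula, the functions $\partial H$ form a subspace of codimension $2g$
in the space of circulations of $G$. Choose circulations
$C_1,\dots,C_{2g}$ that span a complement from among the fundamental
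cycles of a spanning tree; their values are in $\{0,1,-1\}$. Fix an
integral $f^0\in\mathcal F$, which can be found by a maximum flow
computation. For $\zeta\in\R^{2g}$, put
$$f^\zeta=f^0+\sum_{k=1}^{2g}\zeta_kC_k,\qquad
\theta_i(\zeta)=f^\zeta(1)+\cdots+f^\zeta(i).$$
The functions with the prescribed net outflows are those of the form
$f=f^\zeta+\partial H$, and $\zeta$ is an affine function of $f$.

Let $D_\zeta$ be the digraph on the faces of $G$ that has two arcs for
each edge $e$: one of length $f^\zeta(e)$ from the left face of $e$ to
the right face, and one of length $1-f^\zeta(e)$ in the other
direction. This digraph is strongly connected and has at most $N$
vertices. The function $f=f^\zeta+\partial H$ is in $\mathcal F$ if and
only if $H$ is a potential of $D_\zeta$. Let $z_{i-1}$ and $z_i$ be the
faces on the right and on the left of edge $i$, where $z_n=z_0$. If we
normalize $H$ so that $H(z_0)=0$, then
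$$f(1)+\cdots+f(i)=\theta_i(\zeta)+H(z_i).$$

For a word $\omega=\lambda_0\dots\lambda_{n-1}$, let $Q_\omega$ be the
set of those $\zeta$ for which $D_\zeta$ has a potential with
$\theta_i(\zeta)+H(z_i)\in I(\lambda_i)$ for $0\leq i<n$. This set is
an affine image of the polytope
$$\{f\in\mathcal F: f(1)+\cdots+f(i)\in I(\lambda_i)
\text{ for } 0\leq i<n\}.$$
So $Q_\omega$ is a polytope and, by Lemma~\ref{lem:flow}, it is
nonempty if and only if $\omega$ is feasible for $M$. By
Lemma~\ref{lem:pot}, $\zeta$ is in $Q_\omega$ if and only if $D_\zeta$
has no negative cycle and, for all $i$ and $j$,
\begin{equation}\label{eq:Q}
a(\lambda_j)-\theta_j(\zeta)\leq
b(\lambda_i)-\theta_i(\zeta)+\dist_{D_\zeta}(z_i,z_j).
\end{equation}
Let $W_\zeta$ be the total weight of the words $\omega$ with
$\zeta\in Q_\omega$.

\begin{lemma}\label{lem:slice}
For rational $\zeta$, the number $W_\zeta$ can be computed in time
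$(NL)^{O(g+1)}$.
\end{lemma}

\begin{proof}
If $D_\zeta$ has a negative cycle, then $W_\zeta=0$. Otherwise we
reduce to the setting of Section~\ref{sec:vor}. Draw the dual graph
$G^*$. Its face that corresponds to $o$ has corners at
$z_0,\dots,z_{n-1}$, in this order. Put a vertex $\rho$ in this face
and join it to the $n$ corners. Two barycentric subdivisions give a
simplicial triangulation with $O(N)$ triangles in which each edge has
become a path of four edges.

For each edge of $G^*$, put the two corresponding arcs of $D_\zeta$ on
one edge of its path, and put arcs of length $0$ in both directions on
the other three. Let $z_i'$ be the neighbor of $\rho$ on the path to
the corner at $z_i$, and put arcs of length $0$ in both directions
along the part of this path from $z_i'$ to $z_i$.

Remove $\rho$ and its incident edges and triangles. The new boundary is
a cycle that passes through the distinct vertices $z_0',\dots,z_{n-1}'$
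in order. Attach a triangulated annulus to it as follows, with
subscripts taken modulo $n$: add a vertex $s_i$, the cone from $s_i$
over the part of the cycle from $z_i'$ to $z_{i+1}'$, and the triangle
$s_is_{i+1}z_{i+1}'$. Add an arc of length $0$ from $s_i$ to $z_i'$.
Finally, as long as some vertex is on no arc, choose such a vertex with
a neighbor that is on an arc, and add an arc of length $0$ from that
neighbor to it.

The resulting digraph $D$ satisfies (D1) and (D2), and
$\dist_D(s_i,z_j')=\dist_{D_\zeta}(z_i,z_j)$. Take $z_i'$ as the chosen
neighbor of $s_i$, and translate the intervals of the letters in
$\Lambda_i$ by $-\theta_i(\zeta)$. Then the $D$-feasible words are
those that satisfy~(\ref{eq:Q}), so Theorem~\ref{thm:vor} applies.
\end{proof}

The next lemma shows that few values of $\zeta$ need to be examined.
The arrangement of all the hyperplanes that come from paths and cycles
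would give a bound whose exponent is quadratic in $g$; we avoid this by
using a single concave function.

\begin{lemma}\label{lem:cells}
There is a subdivision of $\R^{2g}$ into $(NL)^{O(g+1)}$ relatively
open polyhedral cells such that every $Q_\omega$ is a union of cells.
The dimensions of the cells, and a rational point in each, can be
computed in time $(NL)^{O(g+1)}$.
\end{lemma}

\begin{proof}
We may assume that $g\geq1$. Let $\psi_0(\zeta)$ be the least length of
a closed walk in $D_\zeta$ with at most $N$ arcs, the empty walk being
allowed. Let $\delta_{ij}(\zeta)$ be the least length of a walk from
$z_i$ to $z_j$ with at most $N$ arcs. For $\lambda\in\Lambda_i$ and
$\mu\in\Lambda_j$, put
$$\psi_{\lambda\mu}(\zeta)=\min\bigl\{0,\
b(\lambda)-a(\mu)+\theta_j(\zeta)-\theta_i(\zeta)
+\delta_{ij}(\zeta)\bigr\}.$$
By~(\ref{eq:Q}), $Q_\omega$ is the set on which $\psi_0$ and all the
functions $\psi_{\lambda_i\lambda_j}$ vanish.

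Each of the functions $\psi_0$ and $\psi_{\lambda\mu}$ is nonpositive
and is the minimum of finitely many affine functions whose gradients
have integer entries of absolute value at most $2N$. Hence their sum
$$\Psi=\psi_0+\sum_{\lambda,\mu}\psi_{\lambda\mu}$$
has the same form, with $2N$ replaced by $S=2N(L^2+1)$. Represent such
a function by a table that gives, for each gradient that occurs, the
least constant term that occurs with it. A table has at most
$(2S+1)^{2g}$ entries, and tables for the sum and for the minimum of
two functions can be computed in time polynomial in this number. The
usual recurrence on the number of arcs in a walk therefore yields a
table for $\Psi$ within the stated time. This table is a system of
inequalities for the polyhedron
$$R=\{(\zeta,\xi)\in\R^{2g}\times\R:\xi\leq\Psi(\zeta)\}.$$

The boundary of $R$ is the graph of $\Psi$. We take as cells the
projections to $\R^{2g}$ of the relative interiors of the nonempty
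proper faces of $R$. On each cell $\Psi$ is affine; since its summands
are concave, each of them is affine there too. A nonpositive affine
function on a relatively open convex set vanishes everywhere or
nowhere. Thus each $Q_\omega$ is a union of cells.

Given a nonempty proper face, consider the inequalities that are tight
on it, and choose a maximal subset of them with linearly independent
normal vectors. The face is the set of points of $R$ at which the
chosen inequalities are tight, so it is the set of points of $R$ that
maximize the sum of the chosen normal vectors. This sum is an integer
vector with $2g+1$ entries, each of absolute value at most $(2g+1)S$.
Since $2g\leq N$, there are $(NL)^{O(g+1)}$ such vectors. For each
nonzero one, linear programming decides whether it has a maximum on $R$
and, if so, finds the inequalities that are tight on the optimal face,
the dimension of that face, and a relative interior point. Discarding
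repeated faces completes the computation.
\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{thm:main}
Let $M$ be the matroid of a network with $N$ edges that is given with
an embedding in the orientable surface of genus $g$. For any weighted
alphabet with $L$ letters, $W(M)$ can be computed in time
$(NL)^{O(g+1)}$. In particular, the Tutte polynomial of $M$ can be
computed in time $N^{O(g+1)}$.
\end{thm}

\begin{proof}
Let $\zeta(C)$ be the point that Lemma~\ref{lem:cells} provides in the
cell $C$. If $Q_\omega$ is nonempty, then the cells that it contains
form a polytopal subdivision of it, so Euler's formula gives
$\sum_{C\subseteq Q_\omega}(-1)^{\dim C}=1$. If $Q_\omega$ is empty,
then this sum is $0$. Multiplying by the weight of $\omega$ and summing
over all words, we get
$$W(M)=\sum_C(-1)^{\dim C}\,W_{\zeta(C)}.$$
The first assertion now follows from Lemmas~\ref{lem:slice}
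and~\ref{lem:cells}. The Tutte alphabet has $O(N^2)$ letters, and the
endpoints of its intervals have $O(N)$ bits. So the second assertion
follows from Theorem~\ref{thm:words} by interpolation.
\end{proof}

For fixed $g$ the embedding need not be supplied, since one can be
found in linear time~\cite{mohar}. The two alphabets at the end of
Section~\ref{sec:words} give the following corollary.

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:main}, the Ehrhart polynomial
and the normalized volume of $P(M)$, as well as any value of the
multivariate Tutte polynomial~(\ref{eq:multi}), can be computed in time
$N^{O(g+1)}$.
\end{cor}

Any presentation of a transversal matroid of rank $r$ can be reduced to
one with $r$ sets by keeping the sets used in a maximum matching. Thus,
the first example and the remark on handles in Section~\ref{sec:back}
give the next result.

\begin{cor}
Suppose that the incidence graph of a presentation of a transversal
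matroid has $N$ vertices and edges in all, and that it is drawn on the
orientable surface of genus $\gamma$ with the elements of the ground
set on $b$ faces. Then the Tutte polynomial can be computed in time
$N^{O(\gamma+b)}$.
\end{cor}

\section{Lower bounds}\label{sec:hard}

In this section we show that Theorem~\ref{thm:main} is close to best
possible, even for the number of bases $t(M;1,1)$. Both results use the
same reduction.

A \emph{sign problem} consists of a loopless digraph $\Gamma$, integer
lower and upper bounds on each arc, a nonempty set $U$ of vertices, and
a positive integer $c_u$ for each $u\in U$. All these numbers are
written in unary. An integer vector $(j_u:u\in U)$ is \emph{realizable}
if some integer flow within the bounds has net outflow $j_u$ at each
$u\in U$ and net outflow $0$ at all other vertices. A \emph{solution}
is a realizable vector with $|j_u|=c_u$ for all $u$.

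\begin{lemma}\label{lem:sign}
The number of solutions of a sign problem can be computed in polynomial
time from the numbers of bases of the matroids of polynomially many
networks. The graph of each network is obtained from $\Gamma$ by
attaching a pendant vertex to each $u\in U$, joining these new vertices
to $o$, replacing edges by possibly empty sets of parallel edges, and
keeping the component of $o$.
\end{lemma}

\begin{proof}
Let $m\geq2\max_uc_u$ be an integer and put $m_u=m-c_u$. For each
$u\in U$, add a vertex $u'$, an arc from $u'$ to $u$ with bounds $-c_u$
and $c_u$, and $2m_u$ arcs from $o$ to $u'$ with bounds $0$ and $1$.
Prescribe the net outflow $-m_u$ at $u'$ and $0$ at all vertices of
$\Gamma$. An arc with bounds $l\leq l'$ can be replaced by $l'-l$
parallel arcs with bounds $0$ and $1$, provided that the prescribed net
outflows at its ends are adjusted by $l$. In this way we get a network.

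Let $J$ be the set of realizable vectors with $|j_u|\leq c_u$ for all
$u$. If $J$ is empty, which a flow computation detects, there are no
solutions. Otherwise, a set that contains $m_u+j_u$ of the edges from
$o$ to $u'$, for each $u$, is a basis if and only if $j\in J$. So the
number of bases is $\sum_{j\in J}\prod_u\binom{2m_u}{m_u+j_u}$.
Dividing this by $\prod_u\binom{2m_u}{m_u}$ and multiplying by
$\prod_u\prod_{k=1}^{c_u}(m_u+k)$ gives
$$\sum_{j\in J}\ \prod_{u\in U}\left(
\prod_{k=1}^{|j_u|}(m-c_u-k+1)
\prod_{k=|j_u|+1}^{c_u}(m-c_u+k)\right).$$
This is a polynomial in $m$ of degree at most $\sum_uc_u$, so we can
find it by interpolation. At $m=0$, the term for $j$ vanishes unless
$|j_u|=c_u$ for all $u$, because of the factor with $k=c_u$ in the last
product. The value at $m=0$ is therefore the number of solutions times
the nonzero integer $\prod_u\prod_{k=1}^{c_u}(1-c_u-k)$.
\end{proof}

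\begin{thm}\label{thm:apex}
Counting the bases of the matroid of a network $(G,o,\alpha)$ is
$\#$P-hard even if $G-o$ is planar.
\end{thm}

\begin{proof}
Guo and Williams~\cite{gw} proved that counting the Eulerian
orientations of a planar $4$-regular graph is $\#$P-hard. Orient such a
graph arbitrarily and subdivide each arc twice. Give all arcs the
bounds $-1$ and $1$, let $U$ be the set of new vertices, and let
$c_u=2$. In a flow that realizes a solution, the values along each
subdivided arc are $1,-1,1$ or $-1,1,-1$, and the solution and the flow
determine each other. Hence the solutions correspond to the
circulations of the original graph with values $\pm1$, that is, to its
Eulerian orientations. Now apply Lemma~\ref{lem:sign}.
\end{proof}

In the \emph{partitioned subgraph isomorphism problem} we are given a
simple graph $A$ with $k$ edges and no isolated vertices, a graph $A'$
on $[p]$, and a partition of $[p]$ into sets $V_u$ indexed by the
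vertices of $A$. The question is whether one can choose $x_u\in V_u$ so
that $x_ux_v$ is an edge of $A'$ for each edge $uv$ of $A$.
Marx~\cite{marx} proved that, under the exponential time hypothesis,
this problem cannot be solved in time $f(k)\,p^{o(k/\log k)}$ for any
function $f$.

\begin{thm}\label{thm:eth}
Assume the exponential time hypothesis. There is no function $f$ for
which the bases of the matroid of a network with $N$ edges, given with
an embedding of genus at most $g$, can be counted in time
$f(g)\,N^{o(g/\log g)}$.
\end{thm}

\begin{proof}
Take an instance of partitioned subgraph isomorphism. For $x\in[p]$,
put $\pi(x)=x+(2kp+1)x^2$. A sum $\sum\pi(x_i)$ with at most $2k$ terms
determines both $\sum x_i$ and $\sum x_i^2$. Hence $\pi(x)+\pi(y)$
determines $\{x,y\}$. Also, if $\sum_{i=1}^d\pi(x_i)=d\,\pi(x)$ with
$d\leq k$, then $\sum(x_i-x)^2=0$, so each $x_i$ is $x$.

Form a digraph $\Gamma_0$ whose vertices are a hub and the vertices and
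edges of $A$. Its arcs, each of which has a list of allowed values, are
as follows.
\begin{itemize}
\item[(i)] There is an arc from the hub to each vertex $u$ of $A$, with
the list $\{\deg(u)\,\pi(x):x\in V_u\}$.
\item[(ii)] There is an arc from $u$ to each edge of $A$ at $u$, with
the list $\{\pi(x):x\in V_u\}$.
\item[(iii)] There is an arc from each edge $uv$ of $A$ to the hub,
with the list $\{\pi(x)+\pi(y):x\in V_u,\ y\in V_v,\ xy\in E(A')\}$.
\end{itemize}
By the two properties of $\pi$, the instance has a positive answer if
and only if $\Gamma_0$ has a circulation whose value on each arc is in
the list of that arc. There are at most $5k$ arcs, and the entries of
the lists are positive and at most a number $T$ that is polynomial in
$k$ and $p$.

We now make a sign problem. Replace each arc of $\Gamma_0$ by a
directed path that has two consecutive internal vertices for each
integer $l$ with $0\leq l\leq T$ that is not in its list. Let $U$ be
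the set of all these internal vertices, and let $c_u=c=T+1$. The arc
between the two vertices for $l$ has the bounds $l+1-c$ and $l-1+c$;
all other arcs have the bounds $0$ and $T$. Suppose that a flow of
value $\xi$, with $0\leq\xi\leq T$, enters the pair for $l$. Since
$2c>T$, in a solution the two vertices have opposite net outflows, so
the flow that leaves the pair is again $\xi$. Between them the flow is
$\xi+c$, which is allowed if and only if $\xi<l$, or $\xi-c$, which is
allowed if and only if $\xi>l$. Thus the path can carry exactly the
values in the list, and the sign problem has a solution if and only if
the instance has a positive answer.

Any choice of cyclic orders at the vertices embeds $\Gamma_0$ with
genus at most $5k$, and each subdivided arc lies along one face. So $U$
lies on at most $5k$ faces, and we can construct embeddings of genus at
most $10k$ for the networks of Lemma~\ref{lem:sign}. The number and the
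sizes of these networks are polynomial in $k$ and $p$. An algorithm as
in the statement, applied with $g=10k$, would therefore contradict the
theorem of Marx.
\end{proof}

Two questions remain open. We do not know whether the factor $\log g$
that separates Theorems~\ref{thm:main} and~\ref{thm:eth} can be
removed; it is inherited from~\cite{marx}. We also do not know whether
Theorem~\ref{thm:main} holds for nonorientable surfaces, on which flows
are no longer described by potentials of a digraph on the faces.

\end{document}
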